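# A short proof that $X^{2^{d(X)}}$ is not D-separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bella, Matveev and Spadaro proved that $X^{2^{d(X)}}$ is not D-separable for any Tychonoff space $X$ with at least two points. Their proof is a transfinite recursion of length $2^{d(X)}$. We replace the recursion by one formula and a three-line verification. The proof is self-contained, works for all $T_1$ spaces, and rules out nowhere dense selections as well as discrete ones.

## 1. Introduction

A space is *D-separable* if for every sequence $(D_n)_{n\in\omega}$ of dense subsets there are discrete sets $F_n\subseteq D_n$ whose union is dense [2]. Replacing "discrete" by "nowhere dense" defines *NWD-separability* [7]. As usual, the density $d(X)$ is the least infinite cardinal $\lambda$ such that $X$ has a dense subset of size at most $\lambda$.

The principal theorem of Bella, Matveev and Spadaro on D-separability is the following.

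> **Theorem** [2]. If $X$ is a Tychonoff space with at least two points, then $X^{2^{d(X)}}$ is not D-separable.

### Previous proofs

The proof in [2] starts from pairwise disjoint dense subsets of the power, chosen so that any two of their points differ in $2^{d(X)}$ coordinates. It partitions the coordinates compatibly with these differences. It then modifies the points by transfinite recursion, testing at each stage whether certain projections are injective and have discrete images. A cofinality argument shows that every discrete selection in the final space is detected at some stage.

D. Soukup, L. Soukup and Spadaro [7, §4] gave two other arguments for special cases.

* They showed that $\{0,1\}^{\mathfrak c}$ has a countable dense subspace that is not NWD-separable. The deduction is short, but it quotes the existence of $\mathcal D$-forced spaces. Juhász, Soukup and Szentmiklóssy construct those spaces by a substantial transfinite recursion [5, Theorems 3.3 and 4.9].
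* For separable $X$ they lowered the exponent to $\omega_1$. This rests on Moore's solution of the L-space problem [6].

I know of no earlier proof for arbitrary $X$ other than the one in [2].

### What is new

We give a direct proof, without recursion, of the following stronger statement.

**Theorem 1.** *Let $X$ be a $T_1$ space with at least two points, let $x_0\in X$, let $\lambda\ge d(X)$, and put $\kappa=2^\lambda$. There are dense sets $D_n\subseteq X^\kappa$ $(n\in\omega)$, each of size at most $\lambda$, with the following property. If each $F_n\subseteq D_n$ is discrete, or merely nowhere dense, then there is $\alpha<\kappa$ such that*
$$x(\alpha)=x_0\quad\text{for all } x\in\bigcup_{n}F_n .$$

Two ingredients are borrowed. The idea of reserving a coordinate for each possible selection, and overwriting it with $x_0$, is from [2]. Overwriting all coordinates in one step is a known device against *finite* selections; see [3, Theorem 3.20], which generalizes [1, Theorem 31].

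For discrete selections the one-step device looks circular. We must list the selections before moving the points, but moving the points changes which sets are discrete. The recursion in [2] exists to handle this. Our observation is that the circularity disappears if we list the nowhere dense sets instead: *the overwriting map pulls nowhere dense sets back to nowhere dense sets.*

## 2. Two standard facts

Write $P=X^\kappa$. A set $B$ is *dense in* an open set $U$ if $U\subseteq\overline B$. It is *nowhere dense* if it is dense in no nonempty open set. These notions refer to $P$ unless stated otherwise. A finite union of nowhere dense sets is nowhere dense.

We use two textbook facts, and include their proofs for completeness.

**(A) Every discrete $F\subseteq P$ is nowhere dense.**

The space $P$ is $T_1$ and has no isolated points. Suppose $F$ is dense in a nonempty open set $U$. Pick $p\in F\cap U$ and shrink $U$ so that $F\cap U=\{p\}$. Then $U\setminus\{p\}$ is a nonempty open subset of $U$ missing $F$, a contradiction.

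**(B) $P$ has a dense subset $Y$ of size at most $\lambda$** (Hewitt–Marczewski–Pondiczery [4, 2.3.15]).

Index the coordinates by the subsets $\alpha$ of $\lambda$, and fix a dense $E\subseteq X$ with $|E|\le\lambda$. Let $Y$ consist of the points $\alpha\mapsto g(\alpha\cap s)$, where $s\subseteq\lambda$ is finite and $g\colon\mathcal P(s)\to E$. Then $|Y|\le\lambda$. Finitely many distinct subsets of $\lambda$ have distinct traces on some finite $s$. So any assignment of values in $E$ to finitely many coordinates is realized by a point of $Y$, and $Y$ is dense.

## 3. Proof of Theorem 1

Take $Y$ as in (B). There are at most $(2^\lambda)^\omega=\kappa$ sequences of nowhere dense sets contained in $Y$. List them, with repetitions allowed, as $(A^\alpha_n)_{n\in\omega}$ for $\alpha<\kappa$. Define $f_n\colon Y\to P$ by

$$
f_n(y)(\alpha)=
\begin{cases}
x_0 & \text{if } y\in A^\alpha_n,\\
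y(\alpha) & \text{otherwise,}
\end{cases}
$$

and put $D_n=f_n[Y]$.

**Claim.** *If $B\subseteq Y$ is dense in an open set $U$, then so is $f_n[B]$.*

Let $V\subseteq U$ be a nonempty basic open set, depending on a finite set $S$ of coordinates. The set $\bigcup_{\alpha\in S}A^\alpha_n$ is nowhere dense, so some $y\in B\cap V$ lies outside it. Then $f_n(y)$ agrees with $y$ on $S$, so $f_n(y)\in V$. This proves the Claim.

Taking $B=Y$ and $U=P$ shows that each $D_n$ is dense.

Now let each $F_n\subseteq D_n$ be nowhere dense; by (A), this covers the discrete case. By the Claim, each $f_n^{-1}[F_n]$ is nowhere dense. Hence there is a single $\alpha<\kappa$ with $f_n^{-1}[F_n]=A^\alpha_n$ for all $n$. Every point of $F_n$ is $f_n(y)$ for some $y\in A^\alpha_n$, so its $\alpha$-th coordinate is $x_0$. ∎

## 4. Consequences

**Corollary 2.** *Let $X$ be a $T_1$ space with at least two points, and let $\lambda\ge d(X)$. Then $X^{2^\lambda}$ is neither D-separable nor NWD-separable. The same holds for some dense subspace of size at most $\lambda$.*

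*Proof.* Take the sets $D_n$ of Theorem 1. The union of any discrete or nowhere dense selection from them misses a nonempty open set $\{x: x(\alpha)\ne x_0\}$, so it is not dense in $P$.

The same sets work for the dense subspace $Z=\bigcup_nD_n$. Indeed, a nowhere dense subset of the space $Z$ is nowhere dense in $P$, and a dense subset of $Z$ is dense in $P$. ∎

The corollary contains three results of [2].

1. Taking $\lambda=d(X)$ gives the theorem quoted in the introduction, at full strength.
2. Letting $\lambda$ grow shows that $X$ has arbitrarily large powers that are not D-separable.
3. Taking $X=\{0,1\}$ and $\lambda=\omega$ gives, in ZFC, a countable dense subspace of $\{0,1\}^{\mathfrak c}$ that is not D-separable. It is not NWD-separable either, so we also recover the example of [7] without $\mathcal D$-forced spaces.

**Remark (other exponents).** The same argument shows that if $X$ is a regular $T_1$ space with at least two points, then $P=X^\kappa$ is neither D-separable nor NWD-separable for every infinite $\kappa$ with $\kappa^{d(X)}=\kappa$.

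To see this, recall that a regular space has weight at most $2^{d(X)}$. Since $2^{d(X)}\le\kappa$, the space $P$ has a base $\mathcal B$ of size at most $\kappa$. Also, disjoint families of nonempty open sets in any power of $X$ have size at most $d(X)$ [4, 2.3.17].

Given a nowhere dense $N\subseteq P$, take a maximal disjoint family of members of $\mathcal B$ that miss $N$. The complement of its union is nowhere dense and contains $N$. There are at most $\kappa^{d(X)}=\kappa$ such complements, and at most $\kappa$ sequences of them. Run the proof in Section 3 with $Y=P$, listing only these sequences. In the last step, choose $\alpha$ with $f_n^{-1}[F_n]\subseteq A^\alpha_n$ for all $n$.
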